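# A short proof of the asymptotics of the lattice Green function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michta and Slade found the long-distance behaviour of every positive power of the resolvent of the Laplacian on $\mathbb Z^d$, in both the Ornstein–Zernike and the critical regimes. We prove their theorem in full from one estimate, obtained by shifting a contour and applying Taylor's formula. Each regime then follows by one change of variable. No asymptotics of special functions are used, and no local limit theorem is quoted.

## 1. Introduction

Fix $d\ge1$ and a real number $q>0$. Write $|\cdot|$ for the Euclidean norm, and put
$$
\nu=q-\frac d2,\qquad \alpha=\frac{d^q}{(2\pi)^{d/2}\Gamma(q)} .
$$
For $y\in\mathbb Z^d$ and $a\ge0$, with $d>2q$ if $a=0$, let
$$
C_a(y)=\int_{[-\pi,\pi]^d}\frac{e^{ik\cdot y}}{(a^2+1-\hat D(k))^q}\,\frac{dk}{(2\pi)^d},
\qquad \hat D(k)=\frac1d\sum_{j=1}^d\cos k_j . \tag{1}
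$$

For $a>0$ and $x\in\mathbb R^d\setminus\{0\}$, define positive numbers $m_a$, $u_a(x)$ and $|x|_a$ by
$$
\cosh m_a=1+da^2,\qquad
\frac1d\sum_j\sqrt{1+u_a(x)^2x_j^2}=1+a^2,\qquad
m_a|x|_a=\sum_jx_j\operatorname{arcsinh}(u_a(x)x_j). \tag{2}
$$
The vector $u_a(x)x$ depends only on $a$ and the direction of $x$. In particular $|nx|_a=n|x|_a$.

The continuum Green function is
$$
G_s(x)=2\alpha\Big(\frac{|x|}{\sqrt{2d}\,s}\Big)^{\nu}K_\nu(\sqrt{2d}\,s|x|)\quad(s>0),
\qquad
G_0(x)=\alpha\,\Gamma(-\nu)\Big(\frac{|x|^2}2\Big)^{\nu}\quad(d>2q),
$$
where $K_\nu(\lambda)=K_{-\nu}(\lambda)=\frac12\int_{\mathbb R}e^{\nu\theta-\lambda\cosh\theta}\,d\theta$. In both cases
$$
G_s(x)=\alpha\int_0^\infty\tau^{\nu}e^{-ds^2\tau-|x|^2/2\tau}\,\frac{d\tau}\tau . \tag{3}
$$
To see this, substitute $\tau=|x|e^\theta/(\sqrt{2d}\,s)$ if $s>0$, and use $|x|^2/2\tau$ as the variable if $s=0$.

**Theorem 1** (Michta and Slade [7, Theorem 1.3]). *Let $x\in\mathbb Z^d\setminus\{0\}$ and $n\to\infty$.*

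*(i) If $a_n>0$ is bounded and $a_nn\to\infty$, then, uniformly in $x$,*
$$
C_{a_n}(nx)\sim c_{a_n,q,\hat x}\,
\frac{m_{a_n}^{(d-1-2q)/2}}{(n|x|_{a_n})^{(d+1-2q)/2}}\;e^{-m_{a_n}n|x|_{a_n}} .
$$
*The constant $c_{a,q,\hat x}>0$ depends on $x$ only through $\hat x=x/|x|_a$, and*
$$
\lim_{a\to0}c_{a,q,\hat x}=\frac{d^q}{(2\pi)^{(d-1)/2}\Gamma(q)}=\sqrt{2\pi}\,\alpha .
$$

*(ii) If $s\ge0$, with $d>2q$ when $s=0$, then $C_{s/n}(nx)\sim n^{2q-d}\,G_s(x)$.*

### Previous work

The only proof of the whole theorem that I know is the one in [7, Sections 2–4 and Appendix B]. It writes $C_a$ as an integral of a product of modified Bessel functions, and it quotes their uniform asymptotics for large order. Part (i) is then a Laplace analysis with a parameter-dependent phase. That analysis has three regions of integration, several cases according to the value of $q-d/2$, and a separate treatment of the zero coordinates of $x$. Part (ii) has a different proof, which needs a further global bound on the Bessel functions and their monotonicity in the order.

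For $q=1$, Liu and Slade [5] recently proved a general crossover theorem. After an exponential tilt, it compares the lattice Green function with that of Brownian motion with drift, uniformly in the mass. Their theorem also applies to self-avoiding walk and percolation in high dimensions, which the present note does not address. Its proof rests on a major extension of Hara's Gaussian Lemma [4] to noncentred kernels.

Other special cases are also known. Part (i) with $q=1$ and fixed $a$ is in Molchanov and Yarovaya [8]. The case $s=0$ of (ii) is due to Mangad [6] for integer $q$. Hake, Keller and Pogorzelski [3] prove it for real $q$ with relative error $O(n^{-2})$.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. It uses only Fubini's theorem, Cauchy's theorem, Taylor's formula, the Gaussian integral and dominated convergence.

Several of its ideas are borrowed. Tilting a walk and summing a local limit theorem over time is the method of Ney and Spitzer [9]. Comparing time integrals with their Brownian counterparts is the strategy of [4, 5]. Contour shifts in local limit theorems go back at least to Richter [10], and are used in [1, 2] to obtain remainders that decay in space.

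The simplification comes from moving the contour one unit, on the diffusive scale, beyond the tilt. This costs only a constant factor. In return, the Gaussian term $e^{-|w|^2/2}$ comes with an error $t^{-1/2}e^{-|w|}$ in the *same* variable $w$. Any substitution that evaluates the main term therefore evaluates the error too. As a result, the proof needs no cutoff depending on $a$ or $x$, no study of a phase function, and no case distinctions in $d$, $q$ or the direction.

Section 4 is not needed for Theorem 1. It shows that the same estimate gives a single formula with an error bound, valid for all $d$, all $q>0$, all bounded positive masses and all symmetric finite-range walks. For bounded masses, this also answers a question in [7] about uniform bounds.

## 2. The basic estimate

For $\zeta\in\mathbb C^d$ let
$$
\Lambda(\zeta)=\sum_{j=1}^d(\cosh\zeta_j-1),
$$
so that $a^2+1-\hat D(k)=(da^2-\Lambda(ik))/d$. The dot product on $\mathbb C^d$ is taken to be bilinear. Insert $\beta^{-q}=\Gamma(q)^{-1}\int_0^\infty t^{q-1}e^{-\beta t}dt$ in (1) and replace $k$ by $-k$. Since (1) converges absolutely, Fubini's theorem gives
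$$
C_a(y)=\frac{d^q}{\Gamma(q)}\int_0^\infty t^{q-1}e^{-da^2t}p_t(y)\,dt, \tag{4}
$$
where
$$
p_t(y)=\int_{[-\pi,\pi]^d}e^{t\Lambda(\xi+ik)-(\xi+ik)\cdot y}\,\frac{dk}{(2\pi)^d} \tag{5}
$$
with $\xi=0$. The integrand is entire and $2\pi$-periodic in each $k_j$. By Cauchy's theorem, (5) therefore holds for every $\xi\in\mathbb R^d$. For $k\in[-\pi,\pi]^d$ we have
$$
\Lambda(\xi)-\operatorname{Re}\Lambda(\xi+ik)=\sum_j\cosh\xi_j\,(1-\cos k_j)\ge c|k|^2 . \tag{6}
$$

Fix $A<\infty$. From now on, $c>0$ and the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$, $q$ and $A$. Let $0\le a\le A$ and $y\in\mathbb Z^d\setminus\{0\}$. Let $\mu\in\mathbb R^d$ be any vector with $\Lambda(\mu)\le da^2$, and put
$$
b=da^2-\Lambda(\mu),\qquad v=\nabla\Lambda(\mu)=(\sinh\mu_j)_j,\qquad
\Sigma=\nabla^2\Lambda(\mu)=\operatorname{diag}(\cosh\mu_j).
$$
Then $\mu$, $b$, $v$, $\Sigma$ and $\Sigma^{-1}$ are all $O(1)$. Define
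$$
w_t=(t\Sigma)^{-1/2}(y-tv),\qquad
f_t=(2\pi t)^{d/2}\sqrt{\det\Sigma}\;e^{\mu\cdot y-t\Lambda(\mu)}\,p_t(y).
$$
In probabilistic terms, $v$ and $\Sigma$ are the drift and covariance of the continuous-time walk tilted by $\mu$, and $f_t$ is its rescaled transition probability.

**Lemma 2.** *We have*
$$
\big|f_t-e^{-|w_t|^2/2}\big|\lesssim t^{-1/2}e^{-|w_t|}\quad(t\ge1),
\qquad\quad
|f_t|\lesssim t^{d/2}e^{-|w_1|}\quad(0<t\le1).
$$

*Proof.* Let $t\ge1$. Write $w=w_t$ and $S=(t\Sigma)^{-1/2}$, and choose a real unit vector $\eta$ with $\eta\cdot w=|w|$. In (5) put
$$
\xi+ik=\mu+Sz,\qquad z=\eta+ih,\qquad h\in B:=S^{-1}[-\pi,\pi]^d .
$$
With $Q(z)=t\,[\Lambda(\mu+Sz)-\Lambda(\mu)-v\cdot Sz]$, this gives the first identity below. The second is the Gaussian integral.
$$
f_t=\int_Be^{Q(z)-z\cdot w}\frac{dh}{(2\pi)^{d/2}},\qquad
e^{-|w|^2/2}=\int_{\mathbb R^d}e^{z\cdot z/2-z\cdot w}\frac{dh}{(2\pi)^{d/2}} . \tag{7}
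$$
The third derivatives of $\Lambda$ are bounded on any set where $\operatorname{Re}\zeta$ is bounded. Taylor's formula therefore gives
$$
|Q(z)-z\cdot z/2|\lesssim t^{-1/2}|z|^3 .
$$
In particular $Q(\eta)=O(1)$. By (6), for $h\in B$,
$$
\operatorname{Re}Q(z)\le Q(\eta)-ct|Sh|^2\le O(1)-c|h|^2 .
$$
Also $\operatorname{Re}(z\cdot z)=1-|h|^2$. Since $|e^X-e^Y|\le|X-Y|\max(|e^X|,|e^Y|)$, we obtain, for $h\in B$,
$$
\big|\mathbf 1_B(h)\,e^{Q(z)}-e^{z\cdot z/2}\big|\lesssim t^{-1/2}|z|^3e^{-c|h|^2} .
$$
This also holds for $h\notin B$, because there $|z|^3\ge|h|\ge c\sqrt t$. Multiply by $|e^{-z\cdot w}|=e^{-|w|}$ and integrate over $h$. By (7), this proves the first bound.

For $t\le1$, use in (5) the vector $\xi=\mu+\Sigma^{-1/2}\eta$ that was chosen for $t=1$. Taking absolute values gives
$$
e^{\mu\cdot y}|p_t(y)|\lesssim e^{-\eta\cdot\Sigma^{-1/2}y}\lesssim e^{-|w_1|},
$$
because $\Sigma^{-1/2}y=w_1+O(1)$. This proves the second bound. ∎

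**Proposition 3.** *We have*
$$
C_a(y)=\frac{\alpha\,e^{-\mu\cdot y}}{\sqrt{\det\Sigma}}\,\big(M+O(E)\big), \tag{8}
$$
*where*
$$
M=\int_0^\infty t^{\nu}e^{-bt-|w_t|^2/2}\,\frac{dt}t,\qquad
E=\int_0^\infty t^{\nu-1/2}e^{-bt-|w_t|}\,\frac{dt}t .
$$

*Proof.* By (4), formula (8) is exact when $M+O(E)$ is replaced by $\int_0^\infty t^{\nu-1}e^{-bt}f_t\,dt$. By Lemma 2, the parts of this integral and of $M$ with $t\ge1$ differ by $O(E)$.

The parts with $t\le1$ are each $O(E)$. For $M$, this follows from $e^{-|w|^2/2}\le2e^{-|w|}$ and $1\le t^{-1/2}$. For the other integral, Lemma 2 and $q>0$ give the bound $O(e^{-|w_1|})$. Finally $e^{-|w_1|}\lesssim E$, because $|w_t|\le|w_1|+O(1)$ for $1\le t\le2$. ∎

## 3. Proof of Theorem 1

### Part (ii)

Take $A=s$, $a=s/n$, $y=nx$ and $\mu=0$. Then $\Sigma=I$, $b=ds^2/n^2$ and $w_t=nx/\sqrt t$. Substitute $t=n^2\tau$. By (3),
$$
\alpha M=n^{2\nu}G_s(x),\qquad
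E=n^{2\nu-1}\int_0^\infty\tau^{\nu-1/2}e^{-ds^2\tau-|x|/\sqrt\tau}\,\frac{d\tau}\tau .
$$
The last integral does not depend on $n$. It converges at $0$ because $x\ne0$, and at $\infty$ because $s>0$ or $\nu<0$. So (8) proves (ii). ∎

### Part (i)

Take $A=\sup_n a_n$, $a=a_n$ and $y=nx$, and put
$$
T=\frac1{u_a(y)},\qquad \mu_j=\operatorname{arcsinh}(y_j/T),\qquad \lambda=T\,v\cdot\Sigma^{-1}v .
$$
By (2),
$$
b=0,\qquad y=Tv,\qquad \mu\cdot y=m_a|y|_a .
$$
Thus $T$ is the time at which the drift carries the tilted walk to $y$. Since $|v|^2=\sum_j(\cosh\mu_j+1)(\cosh\mu_j-1)\asymp\Lambda(\mu)=da^2$, we have
$$
T\asymp|y|/a,\qquad\lambda\asymp a|y| . \tag{9}
$$
As $|y|\ge n$, both $T$ and $\lambda$ tend to infinity, uniformly in $x$.

Now $w_t=(T-t)\,t^{-1/2}\,\Sigma^{-1/2}v$. Substitute $t=Te^{r/\sqrt\lambda}$. Then
$$
|w_t|=\rho:=2\sqrt\lambda\,\sinh\frac{|r|}{2\sqrt\lambda}, \tag{10}
$$
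and
$$
M=\frac{T^\nu}{\sqrt\lambda}\int_{\mathbb R}e^{\nu r/\sqrt\lambda-\rho^2/2}\,dr,\qquad
E=\frac{T^{\nu-1/2}}{\sqrt\lambda}\int_{\mathbb R}e^{(\nu-1/2)r/\sqrt\lambda-\rho}\,dr .
$$
These two integrals depend on $a$ and $y$ only through $\lambda$. We have $\rho\ge|r|$, so for large $\lambda$ both integrands are at most $2e^{-|r|/2}$. Also $\rho\to|r|$ as $\lambda\to\infty$. By dominated convergence, the integrals tend to $\sqrt{2\pi}$ and $2$. Hence $E/M\to0$, and (8) gives, uniformly in $x$,
$$
C_a(y)\sim\frac{\sqrt{2\pi}\,\alpha\,T^\nu}{\sqrt{\lambda\det\Sigma}}\;e^{-m_a|y|_a} . \tag{11}
$$

It remains to rewrite the prefactor. The quantities $\mu$, $v$, $\Sigma$ and $\hat u:=u_a(\hat x)$ depend only on $a$ and $\hat x$, and
$$
v=\hat u\,\hat x,\qquad T=|y|_a/\hat u,\qquad
\lambda=|y|_a\,\hat u\;\hat x\cdot\Sigma^{-1}\hat x .
$$
So (11) is the formula in (i), with
$$
c_{a,q,\hat x}=\frac{\sqrt{2\pi}\,\alpha}{\sqrt{(\hat x\cdot\Sigma^{-1}\hat x)\det\Sigma}}\,
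\Big(\frac{\hat u}{m_a}\Big)^{(d-1-2q)/2}.
$$
Finally let $a\to0$. The identity $\Lambda(\mu)=da^2=\cosh m_a-1$ gives $|\mu|\sim m_a\to0$. Hence $\Sigma\to I$ and $v=\mu+O(|\mu|^3)$. Since $\mu\cdot\hat x=m_a$, we get $\hat u=\mu\cdot v/m_a\sim m_a$ and $|\hat x|=|v|/\hat u\to1$. Therefore $c_{a,q,\hat x}\to\sqrt{2\pi}\,\alpha$, uniformly in the direction. ∎

This completes the proof of Theorem 1.

## 4. A by-product: one formula for all bounded masses

Let $D$ be a finitely supported probability distribution on $\mathbb Z^d$ such that $D(-x)=D(x)$ and the support of $D$ generates $\mathbb Z^d$. Define $C_a$ by (1) with $\hat D(k)=\sum_xD(x)\cos(k\cdot x)$, and put
$$
\Lambda(\zeta)=d\sum_xD(x)\big(\cosh(\zeta\cdot x)-1\big).
$$
Constants may now also depend on $D$. For real $\xi$ we have $\nabla^2\Lambda(\xi)\ge\nabla^2\Lambda(0)>0$, so the set $\{\Lambda\le da^2\}$ is compact and strictly convex.

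For $a>0$ and $y\neq0$, let $\mu$ maximise $\xi\cdot y$ on this set, as in [5]. Put $v=\nabla\Lambda(\mu)$ and $\Sigma=\nabla^2\Lambda(\mu)$. Then $\Lambda(\mu)=da^2$, and Lagrange's condition gives $y=Tv$ for some $T>0$. Put $\lambda=Tv\cdot\Sigma^{-1}v$. For the nearest-neighbour walk these are the quantities used in the proof of part (i).

**Theorem 4.** *For every $d\ge1$ and $q>0$, uniformly in $0<a\le A$ and $y\in\mathbb Z^d\setminus\{0\}$,*
$$
C_a(y)=\frac{2\alpha\,T^\nu e^{\lambda}K_\nu(\lambda)}{\sqrt{\det\Sigma}}\;e^{-\mu\cdot y}
\left[1+O\Big(\sqrt{\frac a{|y|}}+\frac1{|y|}\Big)\right].
$$

For $q=1$ this is the crossover formula of [5]. There it is stated for a much wider class of lattice-symmetric kernels, with error $O(|y|^{-\epsilon})$ for some $\epsilon>0$, and with $a|y|$ bounded below when $d\le2$.

*Proof.* The function $\Lambda$ is still entire and periodic, and its derivatives are bounded where $\operatorname{Re}\zeta$ is bounded. The lower bound in (6) holds because
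$$
\Lambda(\xi)-\operatorname{Re}\Lambda(\xi+ik)\ge d\,(1-\hat D(k)),
$$
and $1-\hat D$ vanishes on $[-\pi,\pi]^d$ only at $0$, where its Hessian is positive definite. Also $\mu$, $v$, $\Sigma$ and $\Sigma^{-1}$ are $O(1)$. Section 2 used nothing else, so (8) holds, with $b=0$.

Since $\Lambda(0)=0$ and $\nabla\Lambda(0)=0$, the upper and lower bounds on the Hessian give $|v|\asymp|\mu|\asymp a$. So (9) holds too.

Substitute $t=Te^\theta$. As in (10), $|w_t|=\rho=2\sqrt\lambda\sinh(|\theta|/2)$, so $\rho^2/2=\lambda(\cosh\theta-1)$. Hence
$$
M=2T^\nu e^\lambda K_\nu(\lambda).
$$
By (9), it remains to show that $E\lesssim\delta M$, where $\delta=T^{-1/2}+(\lambda T)^{-1/2}$.

From $e^{-\theta/2}\le1+\rho/\sqrt\lambda$ we get $t^{-1/2}\le\delta(1+\rho)$. Pair $\theta$ with $-\theta$ and use $\rho$ as the variable. This gives
$$
M=\int_0^\infty e^{-\rho^2/2}g(\rho)\,d\rho,\qquad
E\le\delta\int_0^\infty(1+\rho)e^{-\rho}g(\rho)\,d\rho,\qquad
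g(\rho)=\frac{2T^\nu\cosh\nu\theta}{\sqrt\lambda\cosh(\theta/2)} .
$$
For $\theta>0$,
$$
\frac{d\log g}{d\rho}\le|\nu|\frac{d\theta}{d\rho}
=\frac{|\nu|}{\sqrt\lambda\cosh(\theta/2)}\le\frac{2|\nu|}\rho .
$$
Thus $g(\rho)\ge g(1)\rho^{2|\nu|}$ for $\rho\le1$, and $g(\rho)\le g(1)\rho^{2|\nu|}$ for $\rho\ge1$. The first inequality gives $g(1)\lesssim M$. The second shows that the range $\rho\ge1$ contributes $O(\delta g(1))=O(\delta M)$ to the bound on $E$. The range $\rho\le1$ also contributes $O(\delta M)$, since there $(1+\rho)e^{-\rho}\le2e^{-\rho^2/2}$. ∎

Michta and Slade ask for which $d$ and $q$ the Ornstein–Zernike formula gives a uniform bound [7, Section 1.4.4]. Theorem 4 answers this for bounded masses.

**Corollary 5.** *Let $A>0$. For the nearest-neighbour walk, the bound*
$$
C_a(y)\lesssim m_a^{(d-1-2q)/2}\,|y|_a^{-(d+1-2q)/2}\,e^{-m_a|y|_a}
$$
*holds uniformly in $0<a\le A$ and $y\ne0$ if and only if $|d-2q|\le1$.*

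*Proof.* We have $m_a\asymp a$ and $|y|_a=T\mu\cdot v/m_a\asymp|y|$. By (9), the right side is therefore comparable to $T^\nu\lambda^{-1/2}e^{-\mu\cdot y}$. By Theorem 4, the ratio of the left side to the right side is $O(\sqrt\lambda\,e^\lambda K_\nu(\lambda))$. When $|y|$ is large enough, the ratio is comparable to this quantity.

If $|\nu|\le\frac12$, then $K_\nu(\lambda)\le K_{1/2}(\lambda)=\sqrt{\pi/(2\lambda)}\,e^{-\lambda}$, so the ratio is bounded. If $|\nu|>\frac12$, fix a large $y$ and let $a\to0$. Then $\lambda\to0$, and the range $|\theta|\le\log(1/\lambda)$ in the integral for $K_\nu$ gives $K_\nu(\lambda)\ge c\lambda^{-|\nu|}$. So the ratio is unbounded. ∎
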